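\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\core}{core}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Heights of Closed Orbits and the Laminations of a Universal Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary of the orbit space of a pseudo-Anosov flow on an atoroidal three-manifold is a universal circle for every almost transverse foliation. Broudy showed that the flow determines Calegari's laminations $\Lambda^\pm_u$ of this circle up to finitely many possibilities. We identify the possibilities. A foliation orders the closed orbits in each tree of lozenges, and we compute $\Lambda^\pm_u$ exactly from this order. Conversely, we build flows with arbitrarily prescribed finite trees for which every lamination pair on our list is realized. We also classify all invariant laminations of the circle, which extends finiteness to every universal circle with the same action.
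\end{abstract}

\maketitle

\section{Introduction}

A co-oriented taut foliation $\F$ of a closed, oriented, atoroidal three-manifold $M$ has a \emph{universal circle}: a circle $S^1_u$ with an action of $\pi_1(M)$ and compatible monotone maps to the ideal boundaries of the leaves \cite{CD}. On a minimal universal circle, Calegari \cite{Cal} defined two invariant laminations $\Lambda^+_u$ and $\Lambda^-_u$, modeled on the stable and unstable laminations of a flow.

A pseudo-Anosov flow $\psi$ on $M$ has a circle of its own, the boundary $\partial\OO$ of its orbit space \cite{Fen12}. Nonsingular leaves and faces of singular leaves define prelaminations $\partial\OO^s$ and $\partial\OO^u$ of this circle. Landry, Minsky, and Taylor \cite{LMT} proved that $\partial\OO$ is a universal circle for every foliation almost transverse to $\psi$. It is minimal exactly when $\psi$ is not skew Anosov (\cite[Proposition 7.2]{LMT} and \cite[Theorem C]{Fen05}). \emph{We assume throughout that $\psi$ is not skew Anosov.}

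Huang \cite{Hua} proved that $\Lambda^+_u=\partial\OO^s$ and $\Lambda^-_u=\partial\OO^u$ for depth-one foliations transverse to flows without perfect fits. Broudy \cite{Bro} treated the general case. Assuming that the shadow of some leaf has a stable frontier, he showed that $\Lambda^+_u$ contains all but finitely many orbits of leaves of $\partial\OO^s$. He deduced that the action on $\partial\OO$ allows only finitely many pairs $(\Lambda^+_u,\Lambda^-_u)$ for orbit space universal circles, and gave an example where $\Lambda^+_u$ has an extra \emph{diagonal} leaf. This leaves open which leaves occur, and whether the finite ambiguity is real. (Recent work of Landry and Taylor \cite{LT} goes in the other direction, fixing a finite depth foliation and bounding the number of flows.)

The purpose of this paper is to settle both questions. Call a leaf in $\OO$ \emph{generic} if it is neither singular nor branching. Let $\Lambda^s_0$ and $\Lambda^u_0$ be the closures of the sets of endpoint pairs of generic stable and generic unstable leaves. Our first theorem frees the finiteness result from any transversality assumption, and decides when $\Lambda^\pm_u$ is empty.

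\begin{thm}\label{thm:A}
Let $\psi$ be a pseudo-Anosov flow on $M$.
\begin{enumerate}
\item The complementary regions of $\Lambda^s_0$ and of $\Lambda^u_0$ are finite-sided ideal polygons, and they fall into finitely many $\pi_1(M)$-orbits.
\item The nonempty invariant laminations of $\partial\OO$ are exactly those obtained from $\Lambda^s_0$ or from $\Lambda^u_0$ by adding an invariant set of pairwise unlinked diagonals of its polygons. In particular there are finitely many.
\item Let $\F$ be any co-oriented taut foliation of $M$, and let $S^1_u$ be any universal circle for $\F$ whose action is conjugate to the action on $\partial\OO$. Then $S^1_u$ is minimal. The lamination $\Lambda^+_u$ ($\Lambda^-_u$, respectively) is one of those in (2) if $\F$ has positive (negative, respectively) branching, and is empty otherwise.
\end{enumerate}
\end{thm}

The main theorem says which diagonals appear. A \emph{height function} $h$ assigns a real number to each closed orbit of a dynamic blow-up of $\psi$. It must not decrease across a blow-up annulus, and it must take different values on orbits that are homotopic up to powers with opposite orientations. In Section \ref{sec:heights} we associate to $h$, by a combinatorial rule, sets $\Lambda^+_h\supseteq\Lambda^s_0$ and $\Lambda^-_h\supseteq\Lambda^u_0$. For example, consider nonseparated stable leaves along a line of lozenges. For each $t$, the rule draws a diagonal across each maximal run of these leaves whose corners, and the corners between them, have height less than $t$.

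\begin{thm}\label{thm:B}
Let $\F$ be almost transverse to $\psi$. There is a height function $h$, recording the order of the closed orbits in the leaf space of $\F$, such that
\[
\Lambda^+_u=\begin{cases}\Lambda^+_h&\text{if $\F$ has positive branching,}\\ \emptyset&\text{otherwise,}\end{cases}
\qquad
\Lambda^-_u=\begin{cases}\Lambda^-_h&\text{if $\F$ has negative branching,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
If $\F$ does not branch in both directions, then $\OO$ has no lozenge with periodic corners, and $(\Lambda^+_h,\Lambda^-_h)=(\partial\OO^s,\partial\OO^u)$.
\end{thm}

This list of pairs is optimal. The periodic points of $\OO$ are joined by lozenges into trees, and we call a finite combinatorial type of tree a \emph{pattern} (Definition \ref{def:pattern}).

\begin{thm}\label{thm:C}
For every nonempty finite list of patterns there is a pseudo-Anosov flow $\psi$ on a closed atoroidal three-manifold with the following properties.
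\begin{enumerate}
\item Up to the action of $\pi_1(M)$, the trees of $\psi$ are three copies of each pattern, together with single points having at most three prongs. The stabilizer of each copy fixes its points and their half-leaves.
\item For \emph{every} height function $h$, some foliation almost transverse to $\psi$ has $(\Lambda^+_u,\Lambda^-_u)=(\Lambda^+_h,\Lambda^-_h)$. If $h$ involves no blow-up, the foliation is transverse to $\psi$.
\end{enumerate}
\end{thm}

Thus, if some pattern contains a lozenge, the pairs that occur for this flow are precisely the pairs $(\Lambda^+_h,\Lambda^-_h)$. Small patterns give the following.

\begin{cor}\label{cor:D}
There are flows, and foliations with branching in both directions, exhibiting each of the following.
\begin{enumerate}
\item For any $n\ge3$: a single flow and an $(n+1)$-gon of $\Lambda^s_0$ such that every set of pairwise unlinked diagonals of this polygon is the one chosen by $\Lambda^+_u$ for some transverse foliation.
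\item A stable leaf with branching on both sides is crossed by a leaf of $\Lambda^+_u$.
\item The flow has Hausdorff leaf spaces, but $\Lambda^+_u\supsetneq\partial\OO^s$.
\item No stable leaf has branching on both sides, but some face of a singular stable leaf is missing from $\Lambda^+_u$.
\end{enumerate}
\end{cor}

By (1), the ambiguity in \cite[Theorem 1.5]{Bro} is real, and by (2) the exceptions in \cite[Theorem 1.4]{Bro} are needed. Items (3) and (4) show that \cite[Theorems 1.1 and 1.2]{Bro} need an extra hypothesis at singular orbits, if $\partial\OO^s$ is formed from the faces of $\psi$. For the first it suffices that no orbit with four or more prongs is blown up. For the second it suffices that no singular stable leaf is branching. We use neither theorem.

Two things are not claimed. We do not decide which height functions are realized for an arbitrary given flow; this includes deciding whether it has an almost transverse foliation at all. Also, for universal circles that do not come from almost transversality, we prove Theorem \ref{thm:A} but not the formula of Theorem \ref{thm:B}.

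\subsection*{Outline}
Section \ref{sec:prelim} collects background. In Section \ref{sec:main} we prove Theorem \ref{thm:A}, define $\Lambda^\pm_h$, and prove Theorem \ref{thm:B}. In Section \ref{sec:sharp} we prove Theorem \ref{thm:C} and Corollary \ref{cor:D}. Reversing the flow exchanges stable with unstable and $+$ with $-$, so we give each argument only once.

\section{Preliminaries}\label{sec:prelim}

\subsection{Taut Foliations and Universal Circles}
Write $G=\pi_1(M)$, and let $L$ be the leaf space of the lift of $\F$ to $\widetilde M$. It is an oriented, simply connected one-manifold, possibly non-Hausdorff. We write $\lambda<\mu$ if a positive transversal runs from $\lambda$ to $\mu$. The leaves from $\lambda$ to $\mu$ then form a compact interval. The components of $L\setminus\{\lambda\}$ are denoted $L^\pm(\lambda)$. The foliation has \emph{positive} (\emph{negative}, respectively) \emph{branching} if two incomparable leaves have a common lower (upper, respectively) bound.

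A universal circle carries monotone maps $\phi_\lambda\colon S^1_u\to\partial_\infty\lambda$. They are equivariant and continuous in $\lambda$, and incomparable leaves have unlinked cores. Here $\core\phi_\lambda$ is the complement of the \emph{gaps}, the maximal open arcs collapsed by $\phi_\lambda$; it has no isolated points. The circle is \emph{minimal} if the union of the cores is dense. This holds whenever the action is minimal \cite[Lemma 7.1]{LMT}.

A \emph{chord} is an unordered pair of distinct points of the circle, and two chords \emph{cross} if they are linked. A \emph{lamination} is a closed set of pairwise noncrossing chords. Its complementary regions are those of its geodesic realization in $\mathbb H^2$. Let $A^\pm(\lambda)$ be the closure of the union of $\core\phi_\mu$ over $\mu\in L^\pm(\lambda)$. Let $\Lambda^\pm(\lambda)$ be the set of chords spanning the complementary arcs of $A^\pm(\lambda)$, and let $\Lambda^\pm_u$ be the closure of $\bigcup_\lambda\Lambda^\pm(\lambda)$. By continuity and minimality,
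\begin{equation}\label{eq:cores}
\core\phi_\lambda\subseteq A^+(\lambda)\cap A^-(\lambda),\qquad A^+(\lambda)\cup A^-(\lambda)=S^1_u .
\end{equation}

\begin{thm}[{\cite[Theorem 5.2.3]{Cal}}]\label{thm:cal}
On a minimal universal circle, $\Lambda^\pm_u$ are invariant laminations. If $\F$ has positive (negative, respectively) branching, then $\Lambda^+_u$ ($\Lambda^-_u$, respectively) is nonempty.
\end{thm}

\subsection{Pseudo-Anosov Flows and Lozenges}
We refer to \cite{BM} for orbit spaces, perfect fits, and lozenges. A \emph{slice} is a properly embedded line in a leaf in $\OO$. It is a \emph{face} if one of its sides contains no other point of the leaf. Suppose stable leaves converge monotonically to a face. We call the union of all their limit faces a \emph{cataclysm}; this may be a single face. For a sequence $C$ of slices, each sharing an ideal point with the next, $\End(C)$ is the pair of outer endpoints.

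A lozenge is an open region. Its interior is product foliated, without singularities, and each stable leaf meeting it crosses both of its unstable sides, and vice versa. From now on lozenges have periodic corners. We use the following known facts.

\begin{thm}\label{thm:facts}
Let $\psi$ be a pseudo-Anosov flow on an atoroidal manifold, not skew Anosov.
\begin{enumerate}
\item[(a)] $G$ acts minimally on $\partial\OO$ \cite[Theorem 7.3]{BBM}. The $G$-orbit of every leaf is dense in $\OO$, since $\psi$ is transitive \cite{Mos92}.
\item[(b)] Nonsingular periodic points that are not corners of lozenges are dense \cite[Lemma 2.9.19]{BM}. Such a point is fixed by an element with exactly four fixed points in $\partial\OO$: two sinks at the ends of its stable leaf and two sources at the ends of its unstable leaf \cite[Section 7]{BBM}.
\item[(c)] Two points fixed by the same nontrivial element are joined by a finite chain of lozenges, and their leaves are disjoint \cite{Fen99}.
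\item[(d)] Branching leaves are periodic and fall into finitely many orbits. A stable cataclysm is a finite sequence of faces. Consecutive faces share an ideal point and pass through the far corners of two lozenges with a common unstable side. Conversely, any two such lozenges give consecutive faces of a cataclysm \cite{Fen98,Fen99}.
\item[(e)] The rays ending at a point of $\partial\OO$ form a sequence, alternately stable and unstable, each making a perfect fit with the next \cite[Lemma 3.20]{Fen12}. Consecutive stable rays lie in nonseparated leaves. If one ray is periodic then all are, and consecutive rays are sides of a lozenge at opposite corners \cite[Section 2.4]{BM}.
\end{enumerate}
\end{thm}

The \emph{tree} $T$ of a periodic point $v$ is the set of points joined to $v$ by chains of lozenges. Choose $g\ne1$ fixing $v$ and its half-leaves. Inductively, $g$ fixes all points, lozenges, and half-leaves of $T$. Since $M$ is hyperbolic, (c) shows that the stabilizer $Z$ of $T$ is the maximal cyclic subgroup containing $g$. Hence $Z$ acts on $T$ through a finite group, and each $G$-orbit of points meets $T$ in a finite set. In particular, by (d),
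\begin{equation}\label{eq:special}
\text{only finitely many points of a tree lie on singular or branching leaves.}
\end{equation}
A point of $T$ is \emph{positive} if $g$ translates its orbit forward, and \emph{negative} otherwise. Opposite corners of a lozenge have opposite signs.

\subsection{Almost Transverse Foliations and Shadows}
A dynamic blow-up $\varphi$ of $\psi$ replaces some singular orbits by complexes of invariant annuli; see \cite{Mos92,LMTb}. We allow $\varphi=\psi$. Our flows are generated by continuous vector fields with unique integral curves. In the orbit space of $\varphi$, a blown-up point becomes a finite tree of \emph{blow-up segments}, which belong to both its stable and its unstable leaf. The leaves, lozenges, and ideal boundary are identified with those of $\psi$, and we still write $\OO$.

The foliation $\F$ is \emph{almost transverse} to $\psi$ if it is positively transverse to some $\varphi$. The \emph{shadow} $\Omega_\lambda$ is then the projection of $\lambda\in L$ to $\OO$.

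\begin{thm}[{\cite[Proposition 4.1]{Fen09}, \cite[Theorems 1.1 and 1.2]{LMT}}]\label{thm:shadow}
The closure of $\Omega_\lambda$ in $\OO\cup\partial\OO$ is a disk, and each component of its frontier in $\OO$ is a stable or unstable slice. Orbits in or beyond a stable (unstable, respectively) frontier slice lie on the negative (positive, respectively) side of $\lambda$. There are monotone maps $\phi_\lambda$ making $\partial\OO$ a universal circle. Their gaps are the arcs spanned by maximal sequences of frontier slices with consecutive common endpoints, and these sequences are finite.
\end{thm}

For a region bounded by slices, a \emph{stable chain} is a maximal sequence of stable frontier slices, each sharing an ideal point with the next. The following is \cite[Corollary 3.10]{Bro}; we include a short proof.

\begin{lem}\label{lem:chains}
The lamination $\Lambda^+(\lambda)$ consists of the chords $\End(C)$, where $C$ is a stable chain of $\Omega_\lambda$.
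\end{lem}
\begin{proof}
Let $V^s$ and $V^u$ be the unions of the open arcs cut off by the stable and the unstable chains. A leaf $\mu\in L^+(\lambda)$ misses every orbit on the negative side of $\lambda$. So $\Omega_\mu$ misses the half-planes beyond the stable frontier of $\Omega_\lambda$. As $\core\phi_\mu$ has no isolated points, it misses $V^s$. Thus $A^+(\lambda)\cap V^s=\emptyset$, and likewise $A^-(\lambda)\cap V^u=\emptyset$. By \eqref{eq:cores}, $A^+(\lambda)$ contains $V^u\cup\core\phi_\lambda$. The closure of this set is $\partial\OO\setminus V^s$, so $A^+(\lambda)=\partial\OO\setminus V^s$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Invariant Laminations}
By Theorem \ref{thm:facts}(a), the endpoints of generic stable leaves are dense in $\partial\OO$. We first describe the leaves of $\Lambda^s_0$.

\begin{lem}\label{lem:limit}
If generic stable leaves $l_n$ converge monotonically to a cataclysm $C$, then $\End(l_n)\to\End(C)$. The leaves of $\Lambda^s_0$ are exactly the chords $\End(C)$.
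\end{lem}
\begin{proof}
For both claims it suffices to consider nested half-planes $D_n$, bounded by generic leaves $l_n$, whose ideal arcs decrease to a nondegenerate arc $J$. A generic stable leaf with an endpoint in the interior of $J$ lies in $D=\bigcap D_n$. So $D$ is nonempty and its ideal boundary is all of $J$. The frontier of $D$ is the set of limits of the $l_n$, which is a cataclysm $C$. Hence $D$ is the region cut off by $C$, and $\End(C)$ is the pair of endpoints of $J$.
\end{proof}

In particular, the endpoints of generic leaves vary continuously. Put two nongeneric stable leaves in the same \emph{cluster} if no generic leaf separates them. Nonseparated leaves are in one cluster. By Theorem \ref{thm:facts}(e), so are stable leaves with a common ideal point. A chord joining ideal points of one cluster crosses no generic stable leaf, and so does not cross $\Lambda^s_0$.

The dynamical step in part (2) below is the argument of \cite[Lemma 3.11]{Bro}, applied to an arbitrary chord.

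\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Two stable leaves are joined in the stable leaf space by finitely many segments whose interior points separate them, with consecutive segments ending at nonseparated leaves \cite{Fen03}. A nondegenerate segment contains generic leaves, since only countably many leaves are not generic. So a cluster is either one singular leaf or a set of branching leaves through a single tree. By \eqref{eq:special} and Theorem \ref{thm:facts}(d), clusters are finite and fall into finitely many orbits.

Let $P$ be a complementary region of $\Lambda^s_0$. A generic leaf is a limit from both sides, so it is not a side of $P$. Each side of $P$ is $\End(C)$, where the cataclysm $C$ is the limit of generic leaves lying just beyond that side. Given a generic leaf $l$, these approximating leaves are eventually on the same side of $l$ as $P$. Hence the cataclysms of all sides of $P$ lie in one cluster, and $P$ has finitely many sides. It has no ideal arc, because generic endpoints are dense. Distinct regions are separated by a generic leaf, so they have distinct clusters. This proves (1).

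(2) We claim that every chord $c$ crosses $\Lambda^s_0$ or $\Lambda^u_0$. Otherwise each generic leaf has both endpoints in one of the two closed arcs bounded by $c$. Intersecting generic leaves have linked endpoints, so they use the same arc. The nonsingular part of $\OO$ is connected and covered by rectangles. Hence any two generic leaves are joined by a finite sequence of generic leaves, each meeting the next. So all generic endpoints lie in one arc, contradicting their density.

Let $\Lambda$ be an invariant lamination with a leaf $c$ crossing $\Lambda^u_0$. By continuity and Theorem \ref{thm:facts}(b), $c$ crosses the unstable leaf of a nonsingular periodic point $o$ that is not a corner. Iterating the element given there, we find that the stable leaf of $o$ defines a leaf of $\Lambda$. The orbit of this leaf is dense in $\OO$, so $\Lambda\supseteq\Lambda^s_0$. Every other leaf of $\Lambda$ is then a diagonal of a polygon of $\Lambda^s_0$. The case where $c$ crosses $\Lambda^s_0$ is symmetric. Conversely, a diagonal is isolated among the chords that do not cross $\Lambda^s_0$, so adding diagonals to $\Lambda^s_0$ gives a closed set.

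(3) The action is minimal, so $S^1_u$ is minimal. By Theorem \ref{thm:cal} and (2), it remains to show that $\Lambda^+_u=\emptyset$ if there is no positive branching. In that case the leaves above any given leaf are totally ordered. Having a common upper bound is then an equivalence relation on $L$ with open classes, so any two leaves have one. Since $A^+(\mu)\subseteq A^+(\lambda)$ for $\lambda<\mu$, the closed invariant set $\bigcap_\lambda A^+(\lambda)$ is nonempty. By minimality it is the whole circle, so every $\Lambda^+(\lambda)$ is empty.
\end{proof}

\subsection{Height Functions}\label{sec:heights}
Fix a dynamic blow-up $\varphi$. We call its periodic points in $\OO$ \emph{vertices}. A vertex inherits its tree and its sign from the periodic point of $\psi$ under it. The \emph{edges} are the open half-leaves and the open blow-up segments.

The orbits in an edge $e$ are backward asymptotic to its \emph{source} $e^-$ and forward asymptotic to its \emph{target} $e^+$. Stable half-leaves have no source and unstable half-leaves have no target. We orient edges from source to target. Around each vertex, incoming and outgoing edges alternate.

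The edges over one periodic point of $\psi$ cut the plane into quadrants. The frontier of a quadrant is an oriented line, which we call a \emph{wall}. It starts with a stable half-leaf and ends with an unstable one. Each edge lies in two walls, and the frontier of a lozenge consists of two walls.

If $e$ has a source, the parts of its two walls that precede $e$ form a stable slice $s(e)$. If $e$ has a target, the parts that follow $e$ form an unstable slice $u(e)$. These slices are faces when $e$ is a half-leaf, but need not be when $e$ is a blow-up segment.

\begin{defn}
A \emph{height function} for $\psi$ is a dynamic blow-up together with a $G$-invariant real function $h$ on its vertices, such that
\begin{enumerate}
\item[(H1)] $h(e^-)\le h(e^+)$ for every blow-up segment $e$;
\item[(H2)] vertices of opposite signs in the same tree have different heights.
\end{enumerate}
A \emph{level} is a real number $t$ that is not a value of $h$. An edge $e$ is \emph{active} at level $t$ if $h(e^-)<t<h(e^+)$. Here a missing source has height $-\infty$ and a missing target has height $+\infty$.
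\end{defn}

By (H1), each wall has exactly one active edge. Join two active edges when they lie in the two walls of a lozenge. The components of the resulting graph are paths $\sigma=(e_1,\dots,e_k)$, which we call \emph{level paths}.

Level paths are finite. Indeed, two consecutive lozenges along $\sigma$ either meet at a singular point or share a side. In the second case their far corners lie on branching leaves. So \eqref{eq:special} applies.

The slices $s(e_i)$ and $u(e_i)$ are pairwise disjoint. They form the frontier of a region $\Omega(\sigma)$, which contains the edges $e_i$ and the lozenges between them. This region is our model for a shadow.

\begin{defn}
Let $\Lambda^+_h$ be the union of $\Lambda^s_0$ with all chords $\End(C)$, where $C$ is a stable chain of $\Omega(\sigma)$ for some level path $\sigma$ at some level. Define $\Lambda^-_h$ in the same way from $\Lambda^u_0$ and unstable chains.
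\end{defn}

A level path is \emph{mixed} if it has an edge with a source and an edge with a target. If $\sigma$ is not mixed and $\Omega(\sigma)$ has a stable frontier, then $\sigma$ consists of unstable half-leaves. Its lozenges form a maximal line sharing unstable sides. By Theorem \ref{thm:facts}(d), its stable chains are cataclysms. So by Lemma \ref{lem:limit}, \emph{only mixed paths contribute chords outside $\Lambda^s_0$}.

\subsection{Shadows and Heights}
Now let $\F$ be transverse to $\varphi$. Fix a tree, let $T$ be its set of vertices, and let $g\neq1$ fix all its vertices and edges. A leaf is \emph{invariant} if it is fixed by $g$.

For $z\in\OO$, the leaves that meet the orbit $z$ form an open interval $I_z\subseteq L$. For $x\in T$, the element $g$ translates $I_x$, upward if $x$ is positive and downward if $x$ is negative. So the shadow of an invariant leaf contains no vertex of $T$.

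Write $x\le\lambda$ if $\mu\le\lambda$ for some $\mu\in I_x$, and define $\lambda\le x$ similarly. Write $x\preceq y$ if $x\le\lambda\le y$ for some $\lambda$. By uniform transversality, sufficiently close points of $\widetilde M$ have orbits that cross each other's leaves. So for $z$ in an edge $e$, the interval $I_z$ shares a lower ray with $I_{e^-}$ and an upper ray with $I_{e^+}$. Hence
\begin{equation}\label{eq:edge}
\text{if $\Omega_\lambda$ meets $e$, then } e^-\le\lambda\le e^+,
\end{equation}
where the inequality for a missing source or target is omitted.

Suppose $x$ lies in a stable frontier slice of $\Omega_\lambda$. A leaf through the orbit $x$ has a shadow meeting $\Omega_\lambda$, so it is comparable to $\lambda$. Theorem \ref{thm:shadow} then gives
\begin{equation}\label{eq:frontier}
x\le\lambda\quad\text{and}\quad\lambda\notin I_x .
\end{equation}

\begin{lem}\label{lem:order}
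The relation $\preceq$ is transitive on $T$. If $x\preceq y$, then $J=\{\lambda: x\le\lambda\le y\}$ is a $g$-invariant line containing $I_x$ and $I_y$. Either $I_x=I_y$, or $I_x<\lambda<I_y$ for some invariant leaf $\lambda$.
\end{lem}
\begin{proof}
Suppose $\mu\le\nu$ with $\mu\in I_x$ and $\nu\in I_y$. Applying powers of $g$, we can make $\mu$ as high as we like in $I_x$, or $\nu$ as low as we like in $I_y$. This gives transitivity and shows $I_x\cup I_y\subseteq J$. The set $J$ is a directed union of intervals $[\mu,\nu]$, so it is a line. Each of $I_x$ and $I_y$ is an invariant open subinterval on which $g$ has no fixed point. So each is a component of the complement of the fixed set of $g$ in $J$, and the last claim follows.
\end{proof}

A height function is \emph{compatible} with $\F$ if, in every tree, $I_x=I_y$ implies $h(x)=h(y)$ and $I_x<I_y$ implies $h(x)<h(y)$. Then $x\preceq y$ implies $h(x)\le h(y)$.

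\begin{lem}\label{lem:exists}
A compatible height function exists.
\end{lem}
\begin{proof}
It suffices to treat one tree in each $G$-orbit. The preorder $\preceq$ descends to the countable set $T/Z$. Choose a monotone real function $h$ on $T/Z$ that takes equal values only on equivalent elements.

Since $Z$ acts through a finite group, $x\preceq kx$ with $k\in Z$ implies $kx\preceq x$. So if $x\preceq y$ and $h(x)=h(y)$, then $y\preceq x$, and $I_x=I_y$ by Lemma \ref{lem:order}. This is compatibility. Condition (H1) follows from \eqref{eq:edge}. If $h(x)=h(y)$, then $I_x=I_{ky}$ for some $k\in Z$. So $x$ and $y$ have the same sign, which is (H2).
\end{proof}

Fix any compatible $h$. We need two facts about arbitrary shadows. Say that $\Omega_\lambda$ is \emph{bounded by} $s(e)$ if $s(e)$ is a frontier slice and $e$ leaves it on the side of $\Omega_\lambda$. In that case $\Omega_\lambda$ meets $e$.

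\begin{lem}\label{lem:local}
Let $\lambda$ be any leaf.
\begin{enumerate}
\item If a stable frontier slice $f$ of $\Omega_\lambda$ contains a vertex, then exactly one edge $e$ leaves $f$ on the side of $\Omega_\lambda$, and $f=s(e)$.
\item If $\Omega_\lambda$ meets a lozenge $Q$, then it meets both walls of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An edge attached to $f$ on that side meets $\Omega_\lambda$. By \eqref{eq:edge} and \eqref{eq:frontier}, its target is not in $f$, so it points away from $f$. Since orientations alternate around a vertex, there is at most one such edge at each vertex of $f$. Where there is one, both adjacent edges of $f$ point toward the vertex. Where there is none, $f$ is coherently oriented through the vertex. Both ends of $f$ point inward, so there is exactly one such edge $e$, and $f=s(e)$.

(2) If a frontier slice meets $Q$, it crosses a half-leaf in each wall, so both walls meet $\Omega_\lambda$. Otherwise $Q\subseteq\Omega_\lambda$, and both walls lie in the closure of $\Omega_\lambda$. A wall is connected and lies in no slice, so it is not contained in the frontier.
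\end{proof}

The next proposition finds a leaf of $\F$ for each mixed level path.

\begin{prop}\label{prop:realize}
Let $\sigma$ be a mixed level path of $T$ at level $t$. There is an invariant leaf $\lambda$ such that, for all $w\in T$,
\begin{equation}\label{eq:level}
w\le\lambda\implies h(w)<t,\qquad \lambda\le w\implies h(w)>t,
\end{equation}
and $\Omega_\lambda$ is bounded by every slice $s(e_i)$ and $u(e_i)$ of $\sigma$.
\end{prop}
\begin{proof}
We first find vertices $x\preceq y$ with $h(x)<t<h(y)$, joined by an edge or a lozenge of $\sigma$. If $\sigma$ contains a blow-up segment $e$, take $x=e^-$ and $y=e^+$.

Otherwise $\sigma$ contains an unstable half-leaf $e$ and a stable half-leaf $e'$ in the two walls of a lozenge $Q$. Take $x=e^-$ and $y=(e')^+$. Then $y$ is the first vertex of its wall $W$. Let $\mu\in I_x$. By Lemma \ref{lem:local}(2), $\Omega_\mu$ meets $W$. If it met $W$ outside $e'$, some vertex $y'$ of $W$ would satisfy $y'\preceq x$. This would give $h(y)\le h(y')\le h(x)$, which is false. So $\Omega_\mu$ meets $e'$, and $x\preceq y$ by \eqref{eq:edge}.

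Let $U^-$ be the set of leaves $\mu$ such that $\mu\le w$ for some $w\in T$ with $h(w)<t$. Let $U^+$ be the set of $\mu$ such that $w\le\mu$ for some $w\in T$ with $h(w)>t$. These sets are open and $g$-invariant. They are disjoint by compatibility. In the line $J$ of Lemma \ref{lem:order}, $U^-$ is a lower ray containing $I_x$, and $U^+$ contains $I_y$. The upper endpoint $\lambda$ of $U^-\cap J$ is invariant and lies in neither set. This gives \eqref{eq:level} and $I_x<\lambda<I_y$.

The orbits $x$ and $y$ lie on opposite sides of $\lambda$. So $\Omega_\lambda$ meets the edge or lozenge joining them. Suppose $\Omega_\lambda$ meets some lozenge of $\sigma$. It then meets each of its walls, and does so in an edge, because $\lambda$ is invariant. By \eqref{eq:edge} and \eqref{eq:level}, these edges are the active ones. Being open, $\Omega_\lambda$ also meets the neighboring lozenges of $\sigma$. By induction it meets every $e_i$.

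If $e_i$ has a source, the $g$-invariant set $e_i\cap\Omega_\lambda$ accumulates on $e_i^-$. This vertex is outside $\Omega_\lambda$ and on the negative side of $\lambda$, so it lies in a stable frontier slice. By Lemma \ref{lem:local}(1), that slice is $s(e_i)$. The same argument applies to $u(e_i)$.
\end{proof}

Conversely, periodic chains of shadows come from level paths, even when the leaf is not invariant.

\begin{prop}\label{prop:chain}
Let $\lambda$ be any leaf whose shadow is bounded by $s(e)$, where $e$ is an edge of $T$. Let $C$ be the stable chain containing $s(e)$. There is a level $t$ at which $e$ is active and $C$ is a stable chain of $\Omega(\sigma)$, where $\sigma$ is the level path through $e$. Any level satisfying \eqref{eq:level} has this property.
\end{prop}
\begin{proof}
Replacing $g$ by $g^{-1}$ if necessary, assume $e^-$ is positive. By Theorem \ref{thm:facts}(e), every ray ending at an ideal point of $C$ is a half-leaf of $T$. The stable ones have positive targets and the unstable ones have negative sources. In particular all vertices in $C$ are positive. Set
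\begin{align*}
T^-&=\{x\in T: x\le\lambda,\text{ and }\lambda\notin I_x\text{ if $x$ is positive}\},\\
T^+&=\{y\in T: \lambda\le y,\text{ and }\lambda\notin I_y\text{ if $y$ is negative}\}.
\end{align*}
Let $x\in T^-$ and $y\in T^+$, so that $x\preceq y$. If $I_x=I_y$, this interval contains $\lambda$. Then $x$ is negative and $y$ is positive, which is impossible. So $h(x)<h(y)$ by Lemma \ref{lem:order}.

By \eqref{eq:special}, only finitely many vertices lie on leaves that share an ideal point with $C$. Choose a level $t$ that is above the heights of those in $T^-$ and below the heights of those in $T^+$. A level satisfying \eqref{eq:level} is such a choice.

Each slice of $C$ is $s(e')$ for an edge $e'$ meeting $\Omega_\lambda$, by Lemma \ref{lem:local}(1). The source of $e'$ is in $T^-$ by \eqref{eq:frontier}. Its target, if it has one, is in $T^+$ by \eqref{eq:edge}. So $e'$ is active. In particular $e$ is active.

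We now compare $\Omega_\lambda$ with $\Omega(\sigma)$ at an endpoint $p$ of $s(e)$. Let $r_1\subset s(e)$ be the half-leaf ending at $p$. Let $r_2,r_3,\dots$ be the successive half-leaves ending at $p$ on the side of $\Omega_\lambda$. Let $n\ge2$ be the first index for which $r_n$ lies in the frontier of $\Omega_\lambda$, with $n=\infty$ if there is none.

For $2\le i<n$, the ray $r_i$ meets $\Omega_\lambda$. Otherwise it would lie in or beyond a frontier slice $f\ne s(e)$. That slice would end at $p$, and so would contain some $r_j$ with $2\le j\le i$. By \eqref{eq:edge} and the signs found above, the target of a stable $r_i$ is in $T^+$, and the source of an unstable $r_i$ is in $T^-$. So $r_2,\dots,r_{n-1}$ are active. If $n<\infty$, then by \eqref{eq:frontier} the target of a stable $r_n$ is in $T^-$, and the source of an unstable $r_n$ is in $T^+$. So $r_n$ is not active.

Consecutive rays $r_i$ are sides of a lozenge. Hence $\sigma$ runs from $e$ through $r_2,\dots,r_{n-1}$. If $n<\infty$, it continues to the active edge $e''$ in the wall containing $r_n$ that faces $r_{n-1}$. Then $r_n\subset s(e'')$ if $r_n$ is stable, and $r_n\subset u(e'')$ if $r_n$ is unstable. So $n$ is also the first index for which $r_n$ lies in the frontier of $\Omega(\sigma)$.

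The stable chains of the two regions therefore continue past $p$ under the same condition, namely that $n<\infty$ and $r_n$ is stable. In that case the next slice of $C$ is $s(e')$ for an active edge $e'$ in this same wall, so $e'=e''$. Repeating the comparison at successive endpoints shows that the two chains coincide.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show that the conclusion holds for every compatible $h$. One exists by Lemma \ref{lem:exists}. If $\F$ has no positive branching, then $\Lambda^+_u=\emptyset$ by Theorem \ref{thm:A}(3). Suppose it has positive branching.

A stable chain of a shadow is a generic leaf or lies in one cluster. So by Lemma \ref{lem:chains}, no leaf of $\Lambda^+_u$ crosses $\Lambda^s_0$. Since $\Lambda^+_u$ is nonempty and $\Lambda^u_0$ does cross $\Lambda^s_0$, Theorem \ref{thm:A}(2) shows that $\Lambda^+_u$ consists of $\Lambda^s_0$ and some diagonals.

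A diagonal of $\Lambda^+_u$ is isolated, so it belongs to some $\Lambda^+(\lambda)$. It is therefore $\End(C)$ for a stable chain $C$ of $\Omega_\lambda$ that is not a generic leaf. Such a chain is periodic. By Lemma \ref{lem:local}(1) and Proposition \ref{prop:chain}, the diagonal lies in $\Lambda^+_h$.

Conversely, a chord of $\Lambda^+_h\setminus\Lambda^s_0$ comes from a stable chain $C$ of $\Omega(\sigma)$ with $\sigma$ mixed. Let $\lambda$ be the leaf given by Proposition \ref{prop:realize}. By Proposition \ref{prop:chain}, $C$ is a stable chain of $\Omega_\lambda$. So $\End(C)\in\Lambda^+_u$, and $\Lambda^+_u=\Lambda^+_h$.

Finally, a mixed path gives a shadow with both stable and unstable frontier. By Lemma \ref{lem:chains} and Theorem \ref{thm:A}(3), this forces branching in both directions. Every lozenge lies on a mixed path: by (H2), we can take a level between the heights of a vertex in one wall and a vertex in the other. So if $\F$ does not branch in both directions, there are no mixed paths and no lozenges. Then no leaf in $\OO$ is branching, so $\Lambda^+_h=\Lambda^s_0=\partial\OO^s$ and $\Lambda^-_h=\Lambda^u_0=\partial\OO^u$.
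\end{proof}

\section{Sharpness of the Main Theorem}\label{sec:sharp}

We prove Theorem \ref{thm:C} in two steps. First we turn height functions into foliations, when a transverse surface meets all but finitely many orbits. Then we build flows with such a surface.

\subsection{Foliations from Height Functions}
Our foliations are a version of the stacks of chairs in the Gabai--Mosher round handle construction \cite{Mos90}, which Broudy uses for his example \cite[Section 5]{Bro}. Writing them in terms of a Lyapunov function lets us reorder the handles freely, as in Morse theory. Because blow-ups need not be smooth, we first record a smoothing lemma of the kind proved by Fathi and Pageault \cite{FP}.

\begin{lem}\label{lem:smooth}
Let $X$ be a continuous vector field on $M$ with unique integral curves. Let $H_1$ be a continuous circle-valued function with a continuous derivative $k$ along the flow. For every $\delta>0$ there is a smooth $H$ with $|H-H_1|<\delta$ and $dH(X)>k-\delta$.
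\end{lem}
\begin{proof}
We work equivariantly in $\widetilde M$, where $H_1$ is real-valued. For a constant $R$ and a Lipschitz path $\alpha\colon[0,\tau]\to\widetilde M$, put
\[
a(\alpha)=\int_0^\tau\Big(k(\alpha)-\tfrac\delta2-R\,|\dot\alpha-X(\alpha)|\Big),\qquad \Delta(\alpha)=H_1(\alpha(\tau))-H_1(\alpha(0)).
\]
By Arzel\`a--Ascoli and uniqueness, a path with $\tau\le1$ and $\int|\dot\alpha-X|$ small is uniformly close to an orbit segment. For the remaining paths with $\tau\le 1$, the term containing $R$ dominates when $R$ is large. So for large $R$ we have $a(\alpha)\le\Delta(\alpha)+\frac\delta2(1-\tau)$ whenever $\tau\le1$. By subdivision, $a\le\Delta+\frac\delta2$ for all paths.

Let $w(q)$ be the supremum of $H_1(\alpha(0))+a(\alpha)$ over paths ending at $q$. Then $H_1\le w\le H_1+\frac\delta2$. Concatenation gives $w(\alpha(\tau))\ge w(\alpha(0))+a(\alpha)$ for every $\alpha$. Taking fast paths shows that $w$ is Lipschitz. Taking orbits shows that $dw(X)\ge k-\frac\delta2$ almost everywhere. Since $X$ and $k$ are continuous, a fine enough mollification of $w$ is the required $H$.
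\end{proof}

\begin{prop}\label{prop:foliation}
Let $(\varphi,h)$ be a height function that increases strictly along blow-up segments. Let $S$ be a closed surface transverse to $\varphi$ and disjoint from the blow-up annuli. Assume the following.
\begin{enumerate}
\item[(i)] Apart from the interiors of the blow-up annuli, the orbits missing $S$ form a nonempty finite set $\Gamma$ of closed orbits.
\item[(ii)] No lift of $S$ separates two vertices of the same tree.
\item[(iii)] Some class in $H^1(M\setminus S;\R)$ is nonzero on every orbit of $\Gamma$.
\end{enumerate}
Then $h$ is compatible with a foliation that is transverse to $\varphi$ and branches in both directions.
\end{prop}
\begin{proof}
Let $X$ generate $\varphi$. Represent the class in (iii) by a closed form $\theta$ such that $\theta(X)$ does not vanish along $\Gamma$. Transverse surfaces are incompressible \cite{Mos92}, so the components of $\widetilde M\setminus\widetilde S$ are simply connected. By (ii), $\theta(X)$ then has the same sign on vertices of the same sign in one tree.

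A closed orbit that meets $S$ has positive intersection number with it. So it is not a corner of a lozenge, and its tree is a single vertex, on which compatibility is vacuous. Moreover, compatibility only depends on the order of the heights within each tree. We may thus assume that $h$ takes the values $1,\dots,n$ on $\Gamma$, and that orbits of equal height come from the same tree. Let $K_j$ be the union of the orbits of $\Gamma$ of height $j$. By (H2), $\theta(X)$ has constant sign on $K_j$.

Cut $M$ along $S$, and slow the flow so that the incoming boundary $K_0$ and the outgoing boundary $K_{n+1}$ consist of fixed points. By (i), every orbit outside the $K_j$ runs from some $K_i$ to some $K_j$ with $i<j$. So these sets form a Morse decomposition. By Conley's theorem \cite[Chapter II]{Con}, there is a continuous function that equals $j$ on $K_j$ and increases strictly along all other orbits. It descends to a map $M\to\R/(n+1)\Z$. Average this map along $\varphi$ for a short time. We get a map $H_1$ that equals $j$ on $K_j$ for $1\le j\le n$, and satisfies $|H_1|<\frac18$ on $S$. Its derivative $XH_1$ along the flow is continuous, zero on $\Gamma$, and positive elsewhere.

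Choose a smooth function $\epsilon$ on $\R/(n+1)\Z$ that is nonzero exactly on the intervals $(j-\frac14,j+\frac14)$ for $1\le j\le n$. On the $j$th interval, give it the sign of $\theta(X)$ on $K_j$. Then $\epsilon(H_1)\theta(X)$ is positive near $\Gamma$, while $XH_1$ is bounded below away from $\Gamma$. After scaling $\epsilon$ down, $XH_1+\epsilon(H_1)\theta(X)>0$ everywhere. Lemma \ref{lem:smooth} gives a smooth $H$ close to $H_1$ such that
\[
\omega=dH+\epsilon(H)\,\theta
\]
is positive on $X$. The second term vanishes near $S$, so $\omega$ is defined on all of $M$. As $d\omega=\epsilon'(H)\,dH\wedge\theta$, we have $\omega\wedge d\omega=0$. Let $\F$ be the foliation defined by $\omega$.

To check compatibility, fix a tree $T$ over $\Gamma$, and let $\widetilde N$ be the component of $\widetilde M\setminus\widetilde S$ containing its orbits. Lift $H$ to a real function that is close to $h(x)$ along each orbit $x\in T$. The level sets on which $\epsilon(H)=0$ are unions of leaves, and positive transversals cross them only upward. So $x\preceq y$ implies $h(x)\le h(y)$. In particular $I_x=I_y$ implies $h(x)=h(y)$.

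Suppose that $I_x<I_y$ and $h(x)=h(y)=j$. Lemma \ref{lem:order} gives an invariant leaf $\lambda$ between $I_x$ and $I_y$. It lies in $\widetilde N\cap\{|H-j|<\frac14\}$. Write $\theta=d\Theta$ on $\widetilde N$, and let $E$ be a primitive of $1/\epsilon$ on $(j-\frac14,j+\frac14)$. Then $\Theta+E(H)$ is constant on $\lambda$. But $g$ preserves $H$, and by (iii) it changes $\Theta$ by a nonzero constant. This contradiction proves compatibility.

Finally, let $x\in T$. The orbits in an outgoing edge at $x$ cross the level $h(x)+\frac12$, while $x$ does not. So $x$ lies on the negative side of a leaf that it misses, and the shadow of this leaf has a stable frontier. An incoming edge gives an unstable frontier in the same way. By Lemma \ref{lem:chains} and Theorem \ref{thm:A}(3), $\F$ branches in both directions.
\end{proof}

\subsection{Flows with Prescribed Trees}

\begin{defn}\label{def:pattern}
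A \emph{pattern} consists of the following data. There is a finite nonempty set of points. Each point has a cyclic sequence of $2p$ half-leaves, alternately stable and unstable, where $p\ge2$ may depend on the point. Some of the quadrants between consecutive half-leaves are matched in pairs, called \emph{lozenges}, so that the points and lozenges form a tree. The unmatched quadrants are \emph{free}.
\end{defn}

We use the model flows of Barbot and Fenley (\cite{BF13}; see also \cite[Section 6]{BF15}). A \emph{block} is $[-\frac\pi2,\frac\pi2]\times\R/\Z\times[-\frac\pi2,\frac\pi2]$ with the vector field
\[
\dot x=0,\qquad \dot y=\kappa\sin x\cos^2z,\qquad \dot z=\cos^2x+\sin^2x\sin^2z .
\]
Orbits enter through $z=-\frac\pi2$ and leave through $z=\frac\pi2$. Each face $x=\pm\frac\pi2$ consists of a closed \emph{vertical orbit} $z=0$, its stable half-face $z<0$, and its unstable half-face $z>0$. The map $(x,y,z)\mapsto(-x,-y,z)$ preserves the vector field.

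Suppose blocks are glued along half-faces to form circle bundles with torus boundary components, with at least four blocks around each vertical orbit. Suppose the outgoing tori are glued to the incoming tori by maps that are affine in the block coordinates and do not take fibers to fibers. Barbot and Fenley prove that the resulting flow is pseudo-Anosov for large $\kappa$, and that the orbits crossing a lift of a block form a lozenge. (They use linear maps. Their proof is a cone estimate on derivatives, so the choice of origin plays no role.)

\begin{proof}[Proof of Theorem \ref{thm:C}]
We build a Barbot--Fenley flow with an involution, pass to the quotient, and take a threefold branched cover. The branch locus will destroy exactly the lozenges that we do not want.

\smallskip\noindent\textbf{Constructing $M_0$.}
For each pattern $T$, take a second copy $T'$, and match every free quadrant of $T$ with its twin in $T'$. The resulting graph is bipartite; label its points $\pm$ accordingly. Take one block for each matched pair of quadrants, with its face $x=\pm\frac\pi2$ at the point labeled $\pm$. Glue the half-faces that correspond to the same half-leaf, preserving $y$ and $z$. Call the blocks between $T$ and $T'$ \emph{connecting blocks}, and call their annuli $x=0$ \emph{midannuli}.

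Since $T$ is a tree, the part of this manifold on the $T$ side of the midannuli is $D\times S^1$ for a disk $D$. Around $\partial D$, incoming and outgoing arcs alternate, separated by the midannuli. The whole manifold is a double of $D\times S^1$ along the midannuli. So it has equally many incoming and outgoing tori, and each of them meets two midannuli. The map $(x,y,z)\mapsto(-x,-y,z)$ from each block to its twin defines an involution $\iota$ that preserves the flow and the orientation.

Give each boundary torus coordinates $(\xi,y)\in\R^2/\Z^2$, with $\xi$ affine in $x$ on each block and with the midannuli at $\xi=0$ and $\xi=\frac12$. We specify below which midannulus is at $\xi=0$. In these coordinates $\iota=-\mathrm{id}$. Now take the pieces for all the patterns, and pair outgoing with incoming tori so that the union is connected. Glue by
\[
(\xi,y)\mapsto(\pm\xi+2y,\;y),
\]
choosing the signs so that the result $M_0$ is oriented. For large $\kappa$ this gives a pseudo-Anosov flow $\psi_0$ on $M_0$ that commutes with $\iota$. The fixed set of $\iota$ is a union $\beta$ of closed orbits. It is made up of the segments $x=0$, $y\in\{0,\frac12\}$ in the connecting blocks.

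\smallskip\noindent\textbf{Constructing $M$.}
The quotient of a piece by $\iota$ is $D\times S^1$ with each midannulus folded by $y\mapsto-y$. Take three copies of $D\times S^1$, indexed by $\Z/3$. In each midannulus, and for $0\le y\le\frac12$, identify $(y,z)$ in copy $i$ with $(-y,z)$ in copy $i+1$. This gives a cyclic threefold cover of the quotient piece, branched along $\beta$.

Each boundary torus has as its quotient a sphere with four branch points $(\xi,y)\in\{0,\frac12\}^2$. Orient the meridians of $\beta$ using the flow. The two branch points on one midannulus have opposite monodromies. So do the two with $y=0$, since the curve $y=\pm\frac14$ around them lifts to a closed curve. We can therefore choose the midannulus $\xi=0$ so that the monodromy is $+1$ when $\xi=y$ and $-1$ otherwise. The gluing maps fix the four branch points, so they preserve the monodromy and lift to the covers.

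We obtain a closed oriented manifold $M$ with a flow $\psi$. Away from $\beta$ it is locally the same as $\psi_0$. Near $\beta$ it is a $\frac32$-fold semi-branched cover of $\psi_0$. So $\psi$ is pseudo-Anosov, and the orbits over $\beta$ have three prongs. The gluing tori give a transverse surface $S\subset M$. The orbits missing $S$ form the set $\Gamma$ of vertical orbits, which has three elements for each point of each pattern.

\smallskip\noindent\textbf{The trees of $\psi$.}
Opposite corners of a lozenge have intersection numbers with $S$ of opposite signs, and both are nonnegative. So all corners lie over $\Gamma$. Every other tree is a single point with two or three prongs.

The complements of $\beta$ in $M_0$ and in $M$ cover the same manifold. Hence a simply connected region in the orbit space of $\psi_0$ that avoids the lifts of $\beta$ transfers, with its two foliations, to the orbit space of $\psi$. A nonconnecting block misses $\beta$. So its lozenge transfers together with its sides, and each lozenge of the pattern occurs for $\psi$.

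Now consider a free quadrant at a point $v$. For $\psi_0$ it is the lozenge of a connecting block, and this lozenge contains lifts of $\beta$. These lifts are discrete. So we can choose one, $b$, such that the closed rectangle with opposite corners $v$ and $b$ contains no other. This rectangle transfers to a rectangle in the corresponding quadrant for $\psi$, with a singular point at the corner opposite $v$. If that quadrant were a lozenge, the singular point would be in its interior, which is impossible.

So the trees over $\Gamma$ are exactly the three copies of each pattern. Distinct points of a copy come from distinct closed orbits, and vertical orbits do not permute their half-leaves. This gives (1).

It also shows that $M$ is atoroidal. Indeed, unless the flow is a suspension Anosov flow, a $\Z^2$ subgroup preserves an infinite chain of lozenges with periodic corners \cite{BF13}. Here $\psi$ has singular orbits and all its trees are finite. Having singular orbits, $\psi$ is also not skew Anosov.

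\smallskip\noindent\textbf{The foliations.}
Let $(\varphi,h)$ be a height function. We make two reductions, neither of which changes $\Lambda^\pm_h$. First, we undo the blow-ups at orbits outside $\Gamma$. These have three prongs and are not corners, so their polygons are triangles and have no diagonals. Second, we contract every blow-up segment whose ends have equal height. Such a segment is never active, and contracting it does not move the endpoints of any slice. We perform the remaining blow-ups close to $\Gamma$, away from $S$.

Condition (i) of Proposition \ref{prop:foliation} now holds. Condition (ii) holds because the corners of each lozenge are joined inside a block. For (iii), the coordinate $y$ maps each component of $M\setminus S$ to the graph with two vertices and three edges joining them. The vertical orbits in copy $i$ map to the cycle formed by edges $i$ and $i-1$. The cocycle with values $0,1,2$ on the edges is nonzero on all three cycles, so its pullback is the required class.

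Proposition \ref{prop:foliation} gives a foliation transverse to $\varphi$ that branches in both directions and is compatible with $h$. We proved Theorem \ref{thm:B} for every compatible height function, so $(\Lambda^+_u,\Lambda^-_u)=(\Lambda^+_h,\Lambda^-_h)$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By Theorem \ref{thm:C}, it suffices to give a pattern and heights in each case. Points have two prongs unless stated otherwise, and only (3) uses a blow-up.

(1) Take points $v_1,\dots,v_{2n-1}$ joined by a line of lozenges sharing unstable sides. The stable leaves $l_i$ through $v_{2i-1}$ form a cataclysm and span an $(n+1)$-gon. A set of pairwise unlinked diagonals corresponds to a family $\mathcal D$ of proper subintervals of $\{1,\dots,n\}$, each with at least two elements, any two of which are nested or disjoint. Add the full interval to $\mathcal D$. Give the odd points height $0$. Let $h(v_{2i})$ be the size of the smallest member of $\mathcal D$ containing $i$ and $i+1$.

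At a level $t>0$, a stable chain passes from $l_i$ to $l_{i+1}$ exactly when $h(v_{2i})<t$. So the chains with more than one leaf are the maximal members of $\mathcal D$ of size less than $t$. As $t$ varies, we obtain exactly the members of $\mathcal D$.

(2) Take points $v_1,\dots,v_5$ joined consecutively by four lozenges. Let consecutive lozenges share an unstable side at $v_2$, a stable side at $v_3$, and an unstable side at $v_4$. The stable leaves $l_1,l_3,l_5$ through $v_1,v_3,v_5$ have a common ideal point, and $l_3$ branches on both sides. Make $v_3$ the unique highest point. At a level just below $h(v_3)$, the three shared sides are active. So $l_1\cup l_5$ is a stable chain, and its chord crosses $l_3$.

(3) Take a single point with four prongs. The flow then has no lozenges, and hence no branching leaves. Blow the point up into one segment $e$, whose source carries three of the four stable half-leaves, and take $h(e^-)<h(e^+)$. At a level in between, $s(e)$ is a stable chain. It joins two opposite stable half-leaves, so it gives a diagonal of the square of faces.

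(4) Take points $v_1,v_2,v_3$ joined by two lozenges sharing an unstable side at $v_2$. Give $v_1$ three prongs, and make it the unique highest point. Let $f$ be the face of the stable leaf of $v_1$ that is nonseparated from the stable leaf of $v_3$. These two leaves span a quadrilateral, and $\End(f)$ is one of its diagonals. The only possible stable chain with these endpoints is $f$ itself. But $f$ bounds a region $\Omega(\sigma)$ only at levels above $h(v_1)$. At those levels the chain through $f$ continues into the leaf of $v_3$. So $\End(f)\notin\Lambda^+_h$.
\end{proof}

\end{document}
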